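# Amplified large value estimates and zero density in short strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large value estimates for Dirichlet polynomials that go beyond those of Guth and Maynard, and use them to sharpen Ye's moment-to-density theorem for automorphic $L$-functions. For every unitary cuspidal representation of $\mathrm{GL}_2(\mathbb A_{\mathbb Q})$ we obtain $N_\pi(\sigma,T)\ll T^{\frac{12}5(1-\sigma)+\varepsilon}$, improving Cossaboom's exponent $5/2$. For holomorphic forms of level one, the corresponding bound holds in strips of height $T^{2/3}$. No zero-free half-plane is used.

## 1. Introduction

Let $\pi$ be a fixed unitary cuspidal representation of $\mathrm{GL}_d$ over a number field; $\zeta$ is allowed. Write $L(s,\pi)=\sum a_\pi(n)n^{-s}$ and $1/L(s,\pi)=\sum\mu_\pi(n)n^{-s}$. Let $N_\pi(\sigma;T,T+H)$ count the zeros $\beta+i\gamma$ with $\beta\ge\sigma$ and $T\le\gamma\le T+H$. Let $N_\pi(\sigma,T)$ count those with $\beta\ge\sigma$ and $|\gamma|\le T$.

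For fixed $0<a\le1$, $\ell\ge1$ and $\theta\ge a$, consider the hypotheses

$$\int_U^{U+U^a}|L(\tfrac12+it,\pi)|^{2\ell}\,dt\ll_\varepsilon U^{\theta+\varepsilon}\quad\text{for all large }U,\tag{M}$$

$$\sum_{n\le x}\big(|a_\pi(n)|^4+|\mu_\pi(n)|^4\big)\ll_\varepsilon x^{1+\varepsilon}.\tag{C}$$

Temperedness implies (C).

### Previous results

For tempered $\pi$ satisfying (M), and $3/5\le\sigma<1$, Ye [Y, Theorem 1.1] proved $N_\pi(\sigma;T,T+T^a)\ll T^{(1-\sigma)\mathcal D+\varepsilon}$ with

$$\mathcal D=\max\Big\{\frac{15a}{3+5\sigma},\ \frac{4\theta}{\ell(2\sigma-1)+4(1-\sigma)}\Big\}.\tag{1.1}$$

This inserts the large value estimate of Guth and Maynard [GM] into the framework of Ye and Zhang [YZ]. Related short-strip bounds appear in [PW, §11].

For $\mathrm{GL}_2$ over $\mathbb Q$, Cossaboom [C] proved $N_\pi(\sigma,T)\ll T^{A(1-\sigma)+\varepsilon}$ with $A=\min\{4/(3-2\sigma),\,5/2,\,2/\sigma\}$. For holomorphic forms, Chen, Debruyne and Vindas [CDV] proved the density hypothesis $A=2$ for $\sigma\ge1407/1601$.

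For $\zeta$, large value methods had given $A=30/13$ uniformly [GM] and $A=2$ for $\sigma\ge25/32$ (Bourgain [Bo]). See [TTY] for further bounds. The recently announced proof of the Riemann hypothesis is discussed after our statements.

### New results

Define

$$A_1(\sigma)=\begin{cases}\frac4{3-2\sigma},&\frac12<\sigma\le\frac23,\\[2pt] \frac{20}{7+2\sigma},&\frac23\le\sigma\le\frac34,\\[2pt] 2,&\frac34<\sigma<1,\end{cases}\qquad A_2(\sigma)=\begin{cases}\frac3{2-\sigma},&\frac12<\sigma\le\frac9{13},\\[2pt] \frac{15}{1+8\sigma},&\frac9{13}\le\sigma\le\frac34,\\[2pt] \frac3{2\sigma},&\frac34<\sigma<1.\end{cases}$$

Then $A_1\le12/5$ and $A_2\le39/17$. Implied constants may depend on $\sigma$.

**Theorem 1.** Assume (M) and (C). For $k\in\{1,2\}$ and $1/2<\sigma<1$,

$$N_\pi(\sigma;T,T+T^a)\ll T^{(1-\sigma)\mathcal D_k+\varepsilon},\qquad \mathcal D_k=\max\Big\{aA_k(\sigma),\ \frac{2k\theta}{\ell(2\sigma-1)+2k(1-\sigma)}\Big\}.$$

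For $k=2$, the first entry is strictly smaller than in (1.1) for every $\sigma$, and the second is unchanged. The choice $k=1$ lowers the second entry.

**Corollary 2.** For every unitary cuspidal representation $\pi$ of $\mathrm{GL}_2(\mathbb A_{\mathbb Q})$,

$$N_\pi(\sigma,T)\ll T^{A_1(\sigma)(1-\sigma)+\varepsilon}\le T^{\frac{12}5(1-\sigma)+\varepsilon}.$$

If $\pi$ comes from a holomorphic form of level one, then also $N_\pi(\sigma;T,T+T^a)\ll T^{aA_1(\sigma)(1-\sigma)+\varepsilon}$ for $2/3\le a\le1$.

This improves [C] for every $2/3<\sigma<1$.

**Corollary 3.** We have $N_\zeta(\sigma;T,T+T^a)\ll T^{aA(1-\sigma)+\varepsilon}$ in each of the following cases:

- $2/3\le a\le1$ and $A=\max\{A_2(\sigma),2\}$, which is at most $39/17<30/13$;
- $1/3\le a\le1$ and $A=A_1(\sigma)$, which equals $2$ for $\sigma>3/4$;
- $a=1$, $\sigma>3/4$ and $A=3/(2\sigma)$.

The first case improves [Y, Theorem 1.2] for $9/13<\sigma<5/6$.

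These results follow from two estimates for $D(t)=\sum_{N<n\le2N}b_nn^{it}$. In both, $W$ is a $1$-separated set in an interval of length $T$.

**Theorem 4.** Let $k\in\{1,2\}$, $1/2<\sigma<1$, $Z=T^{A_k(\sigma)/2}$ and $Z^{k/(k+1)}\le N\ll Z$. If $\sum|b_n|^4\le N$ and $|D|\ge N^\sigma$ on $W$, then $|W|\ll Z^{2-2\sigma+\varepsilon}$.

For example, take $\sigma=7/10$ and $T=N^{8/5}$. The mean value theorem and [GM, Theorem 1.1] both give $|W|\ll N^{6/5+\varepsilon}$. Theorem 4 gives $N^{8/7+\varepsilon}$.

**Theorem 5.** Fix $\delta>0$. Suppose $1\le N\le T^{O(1)}$, $\sum|b_n|^2\le G$ and $|D|\ge V$ on $W$, where $V^2\ge GN^{1/2}T^\delta$. Then

$$|W|\ll T^\varepsilon\big(GNV^{-2}+T^{1/2}G^2NV^{-4}\big).$$

### Relation to the announced Riemann hypothesis

A computer-verified proof of the Riemann hypothesis for $\zeta$ and Dirichlet $L$-functions has been announced; see the accounts in [P] and [Gu, §6.2]. I have not examined it and do not use it.

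Granting that proof, Corollary 3 is superseded. The range $\sigma>3/4$ of the other results then follows from the Halász–Turán method. Indeed, Pintz [P] deduces the density hypothesis in that range, for a large class of Dirichlet series, from the Lindelöf hypothesis for $\zeta$. In these cases our contribution is a short independent proof.

The announcement, as reported, does not cover cusp forms, and the Halász–Turán method gives nothing for $\sigma\le3/4$. **The improvements in Theorems 1 and 4 and Corollary 2 for $2/3<\sigma\le3/4$, including the exponent $12/5$, are therefore not covered by these results.**

### Method

If $D(t)$ is large on $W$, then so is $m^{it}D(t)$ for every $m\asymp M$. Using these $M$ polynomials together shortens the dual sum from $T/N$ to $T/(NM)$. This amplification replaces the usual subdivision of $[0,T]$, and it is the main new idea.

Section 3 combines it with the reflection and majorant arguments of Huxley, Jutila [J] and Heath-Brown [HB1]. Section 4 combines it with a truncated form of the cubic trace argument of [GM]. Our treatment of popular differences follows Bourgain [Bo]. Splitting coefficients by size under a fourth-moment hypothesis follows [C].

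## 2. Preliminaries

Write $X\lesssim X'$ if $X\ll_\varepsilon T^\varepsilon X'$ for every $\varepsilon>0$. *Negligible* means $O_A(T^{-A})$ for every $A$. We write $n\sim N$ for $N<n\le2N$, and $e(x)=e^{2\pi ix}$. Throughout, $T$ is large and all lengths are $T^{O(1)}$.

Translating $W$ changes only the phases of the $b_n$. Thinning it to a $T^\eta$-separated set costs a factor $O(T^\eta)$. So in §§3–4 we assume that $W\subset[0,T]$ is nonempty and $T^\eta$-separated, for a small fixed $\eta>0$. Put

$$w=|W|,\qquad R_S(v)=\sum_{t\in S}v^{it},\qquad R=R_W.$$

We use three standard estimates. First, for arbitrary real frequencies $\mu$ and an interval $I$ of bounded length, Gallagher's lemma gives

$$\int_I\Big|\sum_\mu c_\mu e^{i\mu x}\Big|^2dx\ll\sum_{j\in\mathbb Z}\Big(\sum_{j\le\mu<j+1}|c_\mu|\Big)^2.\tag{2.1}$$

Second, let $S$ be a $1$-separated subset of $[-2T,2T]$. Let $P(t)=\sum c(v)v^{it}$, where the numbers $\log v$ are $O(\log T)$ and are separated by $\gg1/X$. The mean value theorem gives

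$$\int_{-T}^T|P(t)|^2dt+\sum_{t\in S}|P(t)|^2\lesssim(T+X)\|c\|_2^2.\tag{2.2}$$

Third, for such $S$ and $N\le T$, Heath-Brown's theorem ([HB1]; see [GM, Theorem 1.6]) gives

$$\sum_{n,n'\sim N}|R_S(n/n')|^2\lesssim\mathcal H(|S|),\qquad \mathcal H(x)=x^2N+xN^2+x^{5/4}T^{1/2}N.\tag{2.3}$$

Fix a smooth $\psi\ge0$, supported in $[1/2,10]$ and equal to $1$ on $[1,9]$. Let $\tilde\psi$ be its Mellin transform, and put $\zeta_K(t)=\sum_n\psi(n/K)n^{it}$.

**Lemma 6 (reflection).** Let $K\ge1$ and $T^\eta\le|t|\le T$. Up to a negligible error,

$$|\zeta_K(t)|\ll K^{1/2}\int_{\mathbb R}|\tilde\psi(\tfrac12+iu)|\,|\zeta(\tfrac12+iu-it)|\,du.$$

If $L\ge1$ and $KL\ge T^{1+\varepsilon}$, the same bound holds with the zeta value replaced by $\sum_{j\le L}j^{-1/2+iu-it}$. In particular, $|\zeta_K(t)|\lesssim T^{1/2}$ when $K\le T$.

*Proof.* Start from $\zeta_K(t)=\frac1{2\pi i}\int_{(2)}\tilde\psi(s)K^s\zeta(s-it)\,ds$. The residue at $s=1+it$ is negligible, so moving to $\Re s=1/2$ gives the first bound.

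For the second, move to $\Re s=-1$, apply the functional equation and expand the Dirichlet series. Move the terms $j>L$ to $\Re s=-A$, where they contribute $O_A(T^{1/2}(T/KL)^A)$. Move the other terms to $\Re s=1/2$, where the factor in the functional equation has modulus $1$. ∎

Let $\mathcal F_h$ be the set of positive rationals whose reduced numerator and denominator are at most $h$.

**Lemma 7.** Fix $r$, and let $P_i(t)=\sum c_i(v)v^{it}$, for $1\le i\le r$, have $c_i$ supported on $\mathcal F_h$ with $h\le T^{O(1)}$. The coefficients $c$ of $P_1\cdots P_r$ satisfy $\|c\|_2\lesssim\prod_i\|c_i\|_2$.

*Proof.* Put $c_{r+i}(v)=c_i(1/v)$. Then

$$\|c\|_2^2\le\sum_{v_1\cdots v_{2r}=1}\ \prod_{i\le2r}|c_i(v_i)|.$$

Write $v_i=p_i/q_i$ in lowest terms. Since $\prod p_i=\prod q_i$, there are positive integers $d_{ij}$ with $p_i=\prod_jd_{ij}$ and $q_j=\prod_id_{ij}$. Coprimality forces $d_{ii}=1$.

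Sum over the $d_{ij}$ with $i\ne j$, keeping the conditions $(p_i,q_i)=1$. Each variable occurs in exactly two factors. Repeated use of Cauchy–Schwarz therefore bounds the sum by the product of the $\ell^2$ norms of the factors. By the divisor bound, the $i$th norm is $\lesssim\|c_i\|_2$. ∎

The next lemma is a form of the affine-sum estimate of [GM].

**Lemma 8.** Let $C\ge1$ be fixed, let $K,J\ge1$, and let $U_1,U_2\subset[0,C]$ be measurable. With $\|\cdot\|$ denoting distance to the nearest integer,

$$K\sum_{0<|p|,|q|\le J}\operatorname{meas}\{(x,y)\in U_1\times U_2:\|px+qy\|\le C/K\}\lesssim J^2|U_1||U_2|+J\sqrt{|U_1||U_2|}.$$

*Proof.* Let $f_i$ be the Fourier transform of $1_{U_i}$. Majorizing by a Fejér kernel bounds the left side by a constant times

$$\sum_{|s|\le K}\Big(\sum_p|f_1(sp)|\Big)\Big(\sum_q|f_2(sq)|\Big).$$

The term $s=0$ is $O(J^2|U_1||U_2|)$. The divisor bound and Bessel's inequality give

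$$\sum_{0<|s|\le K}\Big(\sum_p|f_i(sp)|\Big)^2\lesssim J\sum_{n\in\mathbb Z}|f_i(n)|^2\ll J|U_i|.$$

Cauchy–Schwarz completes the proof. ∎

## 3. Proof of Theorem 5

Put $Q=V^2/G$ and take $\eta<\delta$. For $M\ge1$ define $P_M(t)=\sum_{M\le m<4M}m^{it}$ and

$$\kappa(M)=\frac1{w^2M}\sum_{M\le m,m'<4M}|R(m/m')|^2=\frac1{w^2M}\sum_{t,t'\in W}|P_M(t-t')|^2.$$

The terms $m=m'$ show that $\kappa(M)\gg1$.

Let $1\le J\le L$. Multiplying $j,j'\in[J,2J)$ by a common integer in $[L/J,2L/J)$ and using the divisor bound gives

$$J^{-1}\sum_{J\le j,j'<2J}|R(j/j')|^2\lesssim w^2\kappa(L).$$

Splitting dyadically and expanding the square, we deduce, uniformly in $u$,

$$\sum_{t,t'\in W}\Big|\sum_{j\le L}j^{-1/2+iu-i(t-t')}\Big|^2\lesssim w^2\kappa(L).\tag{3.1}$$

**Claim.** If $M,L\ge1$ and $NML\ge T^{1+\eta}$, then

$$Q\,\kappa(M)\lesssim\frac{NM}w+\sqrt{N\kappa(M)\kappa(L)}.\tag{3.2}$$

To prove this, put $K=NM$ and $\phi(x)=\sum_{t\in W}x^{it}/D(t)$. Then $R(v)=\sum_nb_n\phi(nv)$. By Cauchy–Schwarz and the divisor bound,

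$$w^2M\kappa(M)\le G\sum_{m,m',n}|\phi(nm/m')|^2\lesssim G\sum_{m'}\sum_{r}\psi(r/K)|\phi(r/m')|^2.$$

Expanding the square bounds the last expression by

$$Q^{-1}\sum_{t,t'\in W}|\zeta_K(t-t')|\,|P_M(t-t')|.$$

The terms $t=t'$ of this sum total $O(wKM)$. By Cauchy–Schwarz, Lemma 6 and (3.1), the other terms total $\lesssim(Kw^2\kappa(L))^{1/2}(w^2M\kappa(M))^{1/2}$. This proves (3.2).

Now put

$$q=Q^2/N\ge T^{2\delta},\qquad M=T^{-\eta}wQ/N,\qquad L=T^{-\eta}qM.$$

If $M<1$, then $w<T^\eta N/Q$ and we are done. Otherwise $M,L\ge1$.

Suppose that $NML\ge T^{1+\eta}$. The term $NM/w=T^{-\eta}Q$ can be absorbed into the left side of (3.2). Hence $q\kappa(M)\lesssim\kappa(L)$, and in particular $q\lesssim\kappa(L)$.

Now apply (3.2) with $M$ and $L$ exchanged. The term $NL/w=T^{-2\eta}qQ$ can again be absorbed, so $q\kappa(L)\lesssim\kappa(M)$. The two inequalities give $q^2\lesssim1$, a contradiction.

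Thus $NML<T^{1+\eta}$, which says that $w<T^{1/2+2\eta}N/Q^2$. Since $\eta$ is arbitrary, the theorem follows. ∎

## 4. An amplified cubic inequality

In this section we assume, for some $B\ge1$,

$$|b_n|\le B,\qquad\sum|b_n|^2\le4N/B^2,\qquad|D|\ge V\text{ on }W,\tag{4.1}$$

and we put $Q=V^2/N$.

**Proposition 9.** Let $M,L\ge1$ with $NML=T$, and let $1\le\lambda\le w$. Suppose that

$$wQ\ge T^\eta NM,\qquad \lambda^2\ge T^\eta\Big(\frac{MN^2}{Q^2}+\frac{T^2\mathcal H(w)}{Q^4Nw^2}\Big).\tag{4.2}$$

Then

$$\frac{w^3Q^3}{MN^2}\lesssim w^2\mathcal K+L^2w^{3/2}+Lw\lambda,\tag{4.3}$$

where

$$\mathcal K^2=\frac{T+N\big((T+L^6)w/\lambda^2\big)^{1/3}}{wQ}.$$

### Step 1. A weighted energy bound

For $j\in\mathbb Z$, let $r(j)$ count the pairs $t\ne t'$ in $W$ with $t-t'\in[j,j+1)$. Let $z(j)$ be the maximum of $|\zeta_N(t-t')|$ over these pairs. We claim that

$$E:=\sum_jr(j)^2z(j)^2\lesssim B^4TQ^{-2}\mathcal H(w).\tag{4.4}$$

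Consider a nonempty level set $\Delta=\{j:r\le r(j)<2r\}$ with $r\ge1$. A pair $(t',j)$ determines at most one $t$. Use the inequality $\sup_{[0,1]}|f|^2\ll\int_0^1(|f|^2+|f'|^2)$ and expand the squares. This gives

$$r|\Delta|V^2\le\sum_{t'\in W,\ j\in\Delta}\ \sup_{0\le u\le1}|D(t'+j+u)|^2\lesssim B^2\sum_{n,n'\sim N}|R(n/n')R_\Delta(n/n')|.$$

By Cauchy–Schwarz and (2.3),

$$r^2\lesssim B^4V^{-4}\mathcal H(w)\big(N+N^2|\Delta|^{-1}+NT^{1/2}|\Delta|^{-3/4}\big).$$

Lemma 6 and the classical bound $\int_0^T|\zeta(\frac12+it)|^4dt\lesssim T$ give $z(j)^2\lesssim T$ and $\sum_jz(j)^4\lesssim N^2T$. Therefore

$$\sum_{j\in\Delta}z(j)^2\lesssim\min\{T|\Delta|,\ N(T|\Delta|)^{1/2}\}.$$

Since $1\le|\Delta|\ll T$, the product of this minimum with the preceding bracket is $O(N^2T)$. Summing over dyadic $r$ proves (4.4).

### Step 2. Amplification

Put

$$K=NM,\qquad\Sigma=\sum_{t\in W}|D(t)|^2\ge wNQ,\qquad\phi(x)=\sum_{t\in W}\overline{D(t)}x^{it}.$$

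Fix a smooth $\varpi\ge0$ of integral $1$, supported in $[-1/4,1/4]$, with $\varpi\ge1$ on $[-1/8,1/8]$. Let

$$\nu(x)=\sum_{n\in\mathbb Z}L\varpi(L(x-n))=1+\sum_{j\ne0}\nu_je(jx).$$

Then $0\le\nu\ll L$ and $|\nu_j|\le1$, and the terms $|j|>LT^\varepsilon$ are negligible. Define

$$\mathcal A=\sum_{m\sim M}\int\psi(x/K)\nu(x)|\phi(x/m)|^2dx.$$

Let $\mathcal A_0$ be the same expression with $\nu$ replaced by $1$.

For $0\le u\le1/(64T)$, the sum $\sum_nb_n\phi(ne^u)=\sum_t|D(t)|^2e^{itu}$ has modulus at least $\Sigma/2$. Hence $\sum_{n\sim N}|\phi(ne^u)|^2\gg B^2\Sigma^2/N$. The point $x=nme^u$ lies within $1/(8L)$ of the integer $nm$, so $\nu(x)\ge L$ there. Integrating over $u$ and using $KL=T$, we obtain

$$\mathcal A\gg B^2M\Sigma^2/N.\tag{4.5}$$

By (2.1), $\mathcal A_0\ll MK\Sigma$. The first condition in (4.2) then gives $\mathcal A_0=o(\mathcal A)$.

Since $\overline{\phi(x/m)}=\sum_nb_nR(nm/x)$, we also have

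$$\mathcal A-\mathcal A_0=\sum_{m\sim M}\int\psi(x/K)(\nu(x)-1)\phi(x/m)\sum_nb_nR(nm/x)\,dx.\tag{4.6}$$

### Step 3. Removing the peaks of $R$

Fix a Schwartz function $\varphi$ with $\int\varphi(u)e^{i\xi u}du=1$ for $0\le\xi\le1$. Then $R(v)=\int R(ve^{u/T})\varphi(u)\,du$. Define $R^\sharp$ by replacing $R$ in this integral with $R\,1_{|R|>B^2\lambda}$, and put $R^\flat=R-R^\sharp$. Thus

$$|R^\flat|\ll B^2\lambda,\qquad|R^\sharp(v)|\le\frac1{B^2\lambda}\int|R(ve^{u/T})|^2|\varphi(u)|\,du.\tag{4.7}$$

For every $u$,

$$\sum_{n\sim N}|R(ne^{u/T}/y)|^2\le w\zeta_N(0)+X_u(y),\qquad X_u(y)=\sum_{t\ne t'}\zeta_N(t-t')(e^{u/T}/y)^{i(t-t')}.$$

By (2.1), $\int_{N/4}^{10N}|X_u(y)|^2dy\ll NE$. Set

$$\mathcal R=\sum_{m\sim M}\int\psi(x/K)(\nu(x)+1)\Big|\sum_nb_nR^\sharp(nm/x)\Big|^2dx.$$

For the term $w\zeta_N(0)$, use $\int\psi(x/K)(\nu+1)\,dx\ll K$. For the term $X_u$, use $\nu\ll L$ and substitute $x=my$. This gives

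$$\mathcal R\ll B^{-2}\lambda^{-2}\big(M^2N^3w^2+MTE\big).$$

By (4.4), (4.5) and the second condition in (4.2), we have $\mathcal R\lesssim T^{-\eta}\mathcal A$. The contribution of $R^\sharp$ to (4.6) is therefore at most $((\mathcal A+\mathcal A_0)\mathcal R)^{1/2}=o(\mathcal A)$.

It follows that

$$\mathcal A\ll\Big|\sum_{m\sim M}\sum_{n\sim N}\sum_{t\in W}b_n\overline{D(t)}m^{-it}I_t(nm)\Big|,$$

where

$$I_t(y)=\int\psi(x/K)(\nu(x)-1)x^{it}R^\flat(y/x)\,dx.$$

Apply Cauchy–Schwarz in all three variables, and use the divisor bound and (4.5). We obtain

$$\frac{B^6M\Sigma^3}{N^3}\lesssim\sum_{t\in W}\ \sum_{K<n\le4K}|I_t(n)|^2.\tag{4.8}$$

### Step 4. Poisson summation

Fix a smooth $\chi$, supported in $[1/20,20]$ and equal to $1$ on $[1/8,10]$. Put $F(u)=\chi(u)R^\flat(1/u)$. By (2.1) and Minkowski's inequality, $\|F\|_2^2\ll w$.

In $I_t(y)$, substitute $x=yu$ and expand $\nu-1$ in its Fourier series. Write $\psi(uy/K)=\int\psi_1(\xi)(uy/K)^{i\xi}d\xi$ with $\psi_1\in L^1$. Split the frequencies $j$ by sign and into dyadic ranges.

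By Minkowski's inequality and (4.8), there exist a real $\xi$ and a range $\mathcal J=\pm[J,2J)$, with $1\le J\le LT^\varepsilon$, such that

$$\frac{B^6w^3Q^3}{MN^2}\lesssim\sum_{t\in W}\sum_{n\in\mathbb Z}\Phi(n/K)|f_t(n)|^2,\qquad f_t(y)=\sum_{j\in\mathcal J}\nu_j\int F(u)u^{i(t+\xi)}e(jyu)\,du.\tag{4.9}$$

Here $\Phi\ge0$ is a fixed Schwartz function with $\Phi\ge1$ on $[1,4]$ and $\hat\Phi$ supported in $[-1,1]$.

Apply Poisson summation in $n$ and separate the zero frequency. The right side of (4.9) is $O(S_0+S_1)$, where

$$S_0=\sum_{t\in W}\int_{\mathbb R}|f_t(y)|^2dy,$$

$$S_1=K\sum_{j,j'\in\mathcal J}\ \sum_{0<|p|\ll J}\ \iint_{|ju-j'u'-p|\le1/K}|F(u)F(u')R(u/u')|\,du\,du'.$$

### Step 5. The nonzero frequencies

Each of the three factors in $S_1$ is evaluated on a fixed compact subset of $(0,\infty)$, and has squared $L^2$ norm $O(w)$ there. Majorize each by a sum of $O(\log T)$ functions $y1_U$, with $y\ge w^{1/2}$ and $|U|\ll w/y^2$. For the factors $F$, we may take $y\ll w^{1/2}+B^2\lambda$.

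For a given triple of levels, let $y_0$ be the smallest and let $y_1,y_2$ be the others. Discard the indicator belonging to $y_0$. Lemma 8 then applies to the remaining two:

- If $R(u/u')$ is discarded, use $\|ju-j'u'\|\le1/K$.
- If $F(u')$ is discarded, use the variables $u'/u$ and $1/u$, for which $\|j'(u'/u)+p/u\|\ll1/K$.
- If $F(u)$ is discarded, use the variables $u/u'$ and $1/u'$, for which $\|j(u/u')-p/u'\|\ll1/K$.

In each case the omitted integer has $O(1)$ possible values, and the changes of variable have Jacobian $\asymp1$. The triple therefore contributes $\lesssim L^2w^2y_0/(y_1y_2)+Lwy_0$. Hence

$$S_1\lesssim L^2w^{3/2}+B^2Lw\lambda.\tag{4.10}$$

### Step 6. The zero frequency

Put

$$\Gamma_F(v)=v^{1/2}\int F(uv)\overline{F(u)}\,du=\int_{\mathbb R}\omega(s)v^{is}ds,\qquad\omega(s)=\frac1{2\pi}\Big|\int F(u)u^{-1/2-is}du\Big|^2.$$

A reduced fraction of height $\asymp h$ equals $j'/j$ for $O(J/h)$ pairs $j,j'\in\mathcal J$. So Plancherel's theorem gives

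$$S_0\le\sum_{j,j'\in\mathcal J}\frac{|R(j'/j)\Gamma_F(j'/j)|}{\sqrt{jj'}}\lesssim\max_{1\le h\le4J}\ \frac1h\sum_{v\in\mathcal F_h}|R(v)\Gamma_F(v)|.\tag{4.11}$$

We bound both factors by duality. Let $P(t)=\sum_{v\in\mathcal F_h}c(v)v^{it}$ with $\|c\|_2=1$.

The distinct frequencies of $DP$ are separated by $\gg1/(Nh^2)$. By Lemma 7 and (2.2),

$$\Big|\sum_vc(v)R(v)\Big|^2\le\frac w{V^2}\sum_{t\in W}|D(t)P(t)|^2\lesssim\frac{w(T+Nh^2)}Q.$$

Thus

$$\sum_{v\in\mathcal F_h}|R(v)|^2\lesssim\frac{w(T+Nh^2)}Q.\tag{4.12}$$

Next, $\int\omega=\|F\|_2^2\ll w$. In the integral defining $\omega$, write $R^\flat=R-R^\sharp$. The part from $R$ is $\ll\sum_t(1+|s+t|)^{-2}\ll1$. The part from $R^\sharp$ is $O(w/\lambda)$, by (4.7) and (2.1). Hence $\omega\ll(w/\lambda)^2$.

Also $F^{(r)}\ll_rwT^r$, so the range $|s|>T^{1+\varepsilon}$ contributes negligibly. The distinct frequencies of $P^3$ are separated by $\gg h^{-6}$. Hölder's inequality, Lemma 7 and (2.2) give

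$$\Big|\sum_vc(v)\Gamma_F(v)\Big|=\Big|\int P\,\omega\Big|\lesssim w^{5/6}\big((w/\lambda)^2(T+h^6)\big)^{1/6}.$$

Together with the trivial bound $|\Gamma_F|\ll w$, this yields

$$\sum_{v\in\mathcal F_h}|\Gamma_F(v)|^2\lesssim w^2\min\Big\{h^2,\ \big((T+h^6)w/\lambda^2\big)^{1/3}\Big\}.\tag{4.13}$$

Apply Cauchy–Schwarz in (4.11). Pair the term $T$ in (4.12) with the first entry of the minimum, and the term $Nh^2$ with the second. The result is $S_0\lesssim w^2\mathcal K$.

Combining this with (4.9) and (4.10), and using $B\ge1$, proves Proposition 9. ∎

## 5. Proof of Theorem 4

Put $g=2\sigma-1$. Since $\sum|b_n|^2\ll N$, (2.2) gives

$$|W|\lesssim N^{2-2\sigma}+TN^{-g}.\tag{5.1}$$

As $Z^{k/(k+1)}\le N\ll Z$, this proves the theorem on the first branch of $A_k$.

For $\sigma>3/4$, Theorem 5 gives $|W|\lesssim N^{2-2\sigma}+T^{1/2}N^{3-4\sigma}$. The second term decreases with $N$ and equals $Z^{2-2\sigma}$ at $N=Z^{k/(k+1)}$. This settles the third branch.

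On the middle branch we have $1/3\le g\le1/2$ if $k=1$, and $5/13\le g\le1/2$ if $k=2$. Write

$$T=N^\tau,\qquad Z^{2-2\sigma}=N^\rho,\qquad\text{so that}\quad\rho=A_k(\sigma)(1-\sigma)\tau.$$

By (5.1), we may assume $\rho\le\tau-g$. For fixed $g$, the point $(\tau,\rho)$ then lies on the segment from $(\tau_k,\tau_k-g)$ to $\mathbf p_k$, where

$$\tau_1=\frac{g(8+g)}{11g-2},\qquad \mathbf p_1=\Big(\frac{8+g}5,\ 2-2g\Big),$$

$$\tau_2=\frac{2g(5+4g)}{23g-5},\qquad \mathbf p_2=\Big(\frac{5+4g}5,\ \frac{3-3g}2\Big).$$

Suppose that $|W|\ge N^{\rho+2\delta}$ for a fixed $\delta>0$, and put $\eta=\delta/4$. Split the coefficients into the class $|b_n|\le1$ and the $O(\log N)$ classes $B/2<|b_n|\le B$, with $B=2,4,\dots$. By pigeonholing and thinning, one class satisfies (4.1), with $Q=N^{g-o(1)}$, on a $T^\eta$-separated set of size $w=\lceil N^{\rho+\delta}\rceil$.

Choose $M=N^m$, $L=N^l$ and $\lambda=N^{\Lambda+\delta}$, where

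$$m=\max\{0,\ 2\tau-3g-\tfrac32\rho\},\qquad l=\tau-1-m,\qquad\Lambda=2\rho-\tau-1+3g.$$

Note that $\Lambda\le\rho$. We verify below that

$$2(\rho+3g-2-m)\ge\max\Big\{\tau-\rho-g,\ \ 1-\rho-g+\frac{\max(\tau,6l)+\rho-2\Lambda}3\Big\},\tag{5.2}$$

$$2\Lambda\ge m+2-2g,\tag{5.3}$$

$$2\Lambda\ge2\tau-4g+\max\{\tau-\rho-g,\ 1-\rho\}.\tag{5.4}$$

**These inequalities give a contradiction.** By (5.2),

$$m\le\rho+3g-2\le\rho+g-1\le\tau-1.$$

So $L\ge1$, and the first condition in (4.2) holds. The second follows from (5.3) and (5.4), because $\tau-\rho-g\ge0$ and

$$\tfrac12\tau-\tfrac34\rho\le\tfrac12(\tau-\rho-g)+\tfrac14(1-\rho).$$

Thus Proposition 9 applies. Put $e_0=3\rho+3g-2-m$. The left side of (4.3) is $N^{e_0+3\delta-o(1)}$. Each of the three terms on the right is at most $N^{e_0+2\delta+o(1)}$: the first by (5.2), the second by the choice of $m$, and the third by the choice of $\Lambda$. This is impossible for large $T$.

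**Verification of (5.2)–(5.4).** On substituting the two entries in the definition of $m$, these inequalities reduce to the nonnegativity of the nine affine forms below. Rows 1–5 give (5.2), rows 6–7 give (5.3), and rows 8–9 give (5.4). It suffices to check the endpoints of each segment. All decimals are exact.

| | Form | At $\mathbf p_1$ | At $\mathbf p_2$ | On $\rho=\tau-g$ |
|---|---|---|---|---|
| $F_1$ | $3\rho-\tau+7g-4$ | $0.4+0.8g$ | $1.7g-0.5$ | $2\tau+4g-4$ |
| $F_2$ | $6\rho-5\tau+13g-4$ | $0$ | $0$ | $\tau+7g-4$ |
| $F_3$ | $12\rho-3\tau+27g-17$ | $2.2+2.4g$ | $6.6g-2$ | $9\tau+15g-17$ |
| $F_4$ | $21\rho-15\tau+45g-17$ | $1$ | $1.5g-0.5$ | $6\tau+24g-17$ |
| $F_5$ | $12\rho-8\tau+27g-11$ | $0.2+1.4g$ | $2.6g-1$ | $4\tau+15g-11$ |
| $F_6$ | $2\rho-\tau+4g-2$ | $0.4-0.2g$ | $0.2g$ | $\tau+2g-2$ |
| $F_7$ | $11\rho-8\tau+22g-8$ | $1.2-1.6g$ | $0.5-0.9g$ | $3\tau+11g-8$ |
| $F_8$ | $5\rho-5\tau+11g-2$ | $0$ | $0.5-0.5g$ | $6g-2$ |
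| $F_9$ | $5\rho-4\tau+10g-3$ | $0.6-0.8g$ | $0.5-0.7g$ | $\tau+5g-3$ |

The entries at $\mathbf p_1$ and $\mathbf p_2$ are nonnegative in the respective ranges of $g$. In the last column we have $F_8\ge0$ and

$$F_1=2F_6,\qquad 9F_6=F_3+3g-1,\qquad F_9=F_6+3g-1,$$

$$2F_4=3F_5+3g-1,\qquad4F_7=3F_5+1-g.$$

So only $F_2,F_3,F_5$ remain. At $\tau=\tau_k$, after multiplication by the positive denominator of $\tau_k$, they are:

| | $F_2$ | $F_3$ | $F_5$ |
|---|---|---|---|
| $k=1$ | $2(3g-1)(13g-4)$ | $174g^2-145g+34$ | $169g^2-119g+22$ |
| $k=2$ | $(13g-5)(13g-4)$ | $417g^2-376g+85$ | $(13g-5)(29g-11)$ |

The factored entries are nonnegative in the respective ranges of $g$. The other three have negative discriminant. This proves (5.2)–(5.4), and hence Theorem 4. ∎

## 6. Zeros

### Proof of Theorem 1

We use the classical zero detector, localized as in [Y, §2]. Let $\eta>0$ be small, and put

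$$H=T^a,\qquad X=T^\eta,\qquad Y=T^{\theta/(\ell(2\sigma-1)+2k(1-\sigma))}.$$

Let $M_X(s)=\sum_{n\le X}\mu_\pi(n)n^{-s}$, and write $L(s,\pi)M_X(s)=\sum c(n)n^{-s}$. Then $c(1)=1$, and $c(n)=0$ for $1<n\le X$. By (C), Hölder's inequality and the divisor bound, $\sum_{n\le x}|c(n)|^4\ll x^{1+\varepsilon}$ uniformly in $X$.

Let $s_0=\beta+i\gamma$ be a zero being counted. Mellin inversion and a contour shift give

$$e^{-1/Y}+\sum_{n>X}\frac{c(n)e^{-n/Y}}{n^{s_0}}=\frac1{2\pi i}\int_{(1/2-\beta)}L(s_0+z,\pi)M_X(s_0+z)\Gamma(z)Y^z\,dz+o(1).$$

There is no residue at $z=0$, and a pole of $L$ contributes negligibly. The ranges $n>Y\log^2T$ and $|\Im z|>\log^2T$ are also negligible. Since $M_X\ll X$ on the critical line, at least one of the following holds.

**(I)** For some $N_0=2^rX$ with $X\le N_0\le Y\log^2T$,
$$\Big|\sum_{n\sim N_0}c(n)e^{-n/Y}n^{-s_0}\Big|\gg\frac1{\log T}.$$

**(II)** We have
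$$Y^{\sigma-1/2}\ll X\int_{|u|\le\log^2T}|L(\tfrac12+i\gamma+iu,\pi)|\,du.$$

Each unit interval at height $\asymp T$ contains $O(\log T)$ ordinates. By Hölder's inequality and (M), the number of zeros satisfying (II) is therefore

$$\lesssim X^{2\ell}T^\theta Y^{-\ell(2\sigma-1)}.$$

For (I), fix one of the $O(\log T)$ values of $N_0$, and put $D_0(t)=\sum_{n\sim N_0}c(n)e^{-n/Y}n^{it}$. For $1\le x\le2$, write $x^{-\beta}=\int f_\beta(\xi)x^{i\xi}d\xi$, with $f_\beta$ rapidly decreasing uniformly in $\beta$. It follows that each such zero gives a point $t$ with

$$|t+\gamma|\le T^\eta,\qquad|D_0(t)|\gg N_0^\sigma/\log T.$$

The number of these zeros is thus $\lesssim T^\eta|W|$, for a $1$-separated set $W$ of such points in an interval of length $3H$.

Put $\sigma'=\sigma-\eta$ and

$$Z=\max\{(3H)^{A_k(\sigma')/2},\ (Y\log^2T)^k\}.$$

Let $j$ be the largest integer with $N_0^j\le Z$. Then $k\le j\ll_\eta1$ and $N_0^j\ge Z^{k/(k+1)}$.

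Split $D_0^j$ into $j$ dyadic blocks. One of them, of length $N$ with $N_0^j\le N\ll Z$, has modulus $N^{\sigma-o(1)}$ or more on at least $|W|/j$ points. The fourth powers of its coefficients have sum $O(N^{1+\varepsilon})$.

After division by $N^{\eta/2}$, this block satisfies the hypotheses of Theorem 4, with $\sigma'$ in place of $\sigma$ and interval length $Z^{2/A_k(\sigma')}\ge3H$. Hence $|W|\lesssim Z^{2-2\sigma'}$.

The function $A_k$ is left-continuous. Taking $\eta$ small enough, we conclude that

$$N_\pi(\sigma;T,T+H)\ll T^\varepsilon\big(H^{A_k(\sigma)(1-\sigma)}+Y^{2k(1-\sigma)}+T^\theta Y^{-\ell(2\sigma-1)}\big).$$

The choice of $Y$ makes the last two terms equal, and the theorem follows. ∎

### Proof of Corollary 2

The bound $\sum_{n\le x}|a_\pi(n)|^4\ll x^{1+\varepsilon}$ follows from the Gelbart–Jacquet lift and Rankin–Selberg theory; see [C, §3]. The function $\mu_\pi$ is supported on integers $n_1n_2^2$ with $n_1n_2$ squarefree, and there $|\mu_\pi(n_1n_2^2)|\le|a_\pi(n_1)|$. So (C) holds.

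The approximate functional equation and the mean value theorem give (M) with $a=\ell=\theta=1$. Apply Theorem 1 with $k=1$ to $\pi$ and its contragredient, and sum over dyadic heights.

For holomorphic forms of level one, Good [Go] proved
$$\int_0^T|L(\tfrac12+it,\pi)|^2dt=c_1T\log T+c_0T+O(T^{2/3+\varepsilon}).$$
This gives (M) with $\ell=1$ and $\theta=a\ge2/3$. ∎

### Proof of Corollary 3

The three cases follow from Theorem 1 with the following inputs.

- Take $k=\ell=2$ and $\theta=a$. Iwaniec [I] proved $\int_U^{U+U^a}|\zeta(\frac12+it)|^4dt\ll U^{a+\varepsilon}$ for $a\ge2/3$.
- Take $k=\ell=1$ and $\theta=a$. Balasubramanian's mean square formula [Ba] gives $\int_U^{U+U^a}|\zeta(\frac12+it)|^2dt\ll U^{a+\varepsilon}$ for $a\ge1/3$.
- Take $k=2$, $\ell=6$ and $\theta=2$. Heath-Brown [HB2] proved $\int_0^U|\zeta(\frac12+it)|^{12}dt\ll U^{2+\varepsilon}$. The second entry of $\mathcal D_2$ is then $4/(4\sigma-1)$, which is at most $3/(2\sigma)$ for $\sigma\ge3/4$. ∎
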